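# Sonic locking of a driven semiclassical polaron

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-time motion of a heavy impurity which is coupled to the acoustic modes of a BEC and pulled by a constant force $F$. The semiclassical drag is known to vanish below the sound velocity $c$, to jump to a value $f$ just above it, and then to decay as $1/v^2$. We prove that for $0<F<f$ the impurity locks to the sound velocity, unless it starts so fast that the drag is already smaller than $F$. Its trajectory is $x(t)=ct-(a/k_c)\ln t+\mathrm{const}+o(1)$, where $k_c$ is the momentum cutoff. The number $a$ is fixed by an explicit relation involving the Langevin function and does not depend on the impurity mass. The jump of the drag is thus filled by a continuous family of sonic states. For $F>f$ the impurity breaks the sound barrier and runs away. The derivation retains the full non-Markovian dynamics and holds for all times.

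PACS numbers: 03.75.Mn, 71.38.Fp, 67.85.Pq

Impurity atoms in a Bose–Einstein condensate (BEC) are among the best controlled realizations of the polaron [1,2], and they can now be injected at supersonic speed [3]. A slow impurity carries its cloud along without loss, whereas a fast one emits Cherenkov phonons. The border between these regimes is harder to describe. An impurity moving at nearly the speed of sound travels together with the waves it has emitted. Its memory time is therefore unbounded, and the force on it is not a function of its velocity.

Dasenbrook and Komnik [4] studied this system semiclassically. Replacing the past trajectory by uniform motion, they found no drag for $v<c$ and a drag $fc^2/v^2$ for $v>c$. Their law is undefined at $v=c$, which is precisely where it sends an impurity pulled by a force $0<F<f$.

The rigorous results known to us do not cover this situation. For the Bogoliubov dispersion and no external force, Fröhlich and Gang [5] treated subsonic motion and, with an infrared-softened coupling, deceleration towards $c$ from above. Léger [6] allowed the velocity to pass through $c$, but in five dimensions. Komech, Kopylova and Spohn [7] admitted supersonic speeds for a confined particle. Bruneau and De Bièvre [8] included a constant force, in a medium whose waves do not propagate along the path of the particle. Related effects are the velocity saturation of acoustic polarons in one-dimensional chains [9], the force on a body accelerated through Mach one along a prescribed path [10], and the history-dependent dynamics of transonic dislocations [11]. Here we solve the driven initial value problem for the three-dimensional model of Ref. [4], including the motion at the sound barrier itself.

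We consider the Hamiltonian ($\hbar=1$)

$$H=\frac{\mathbf p^2}{2m_I}-\mathbf F\cdot\mathbf x+\sum_{\mathbf k}ck\,b^\dagger_{\mathbf k}b_{\mathbf k}+\sum_{\mathbf k}V_k e^{i\mathbf k\mathbf x}\big(b_{\mathbf k}+b^\dagger_{-\mathbf k}\big),\tag{1}$$

with $V_k^2=\alpha k\,e^{-k^2/k_c^2}$ and $\sum_{\mathbf k}=\int d^3k/(2\pi)^3$. In the semiclassical approximation all variables obey Hamilton's equations. Initially $b_{\mathbf k}=0$ and the impurity has velocity $v_0\ge0$ along $\mathbf F$, so that the motion is rectilinear. We define

$$f=\frac{\alpha k_c^4}{4\pi c},\qquad \phi=\frac Ff,\qquad \lambda=\frac{f}{m_Ic^2k_c}.\tag{2}$$

Small $\lambda$ describes a heavy or weakly coupled impurity. We measure lengths in units of $1/k_c$ and times in units of $1/(ck_c)$. Eliminating the phonons gives the equation of motion (EOM)

$$\ddot x=\lambda\Big[\phi+\int_0^t\partial_rD\big(t-s,x(t)-x(s)\big)\,ds\Big],\tag{3}$$

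$$D(\tau,r)=\frac{g(\tau-r)-g(\tau+r)}{r}=-\int_{-1}^1g'(\tau+\mu r)\,d\mu .\tag{4}$$

Here $g(y)=\int_0^\infty G(k)\cos ky\,dk$ with $G(k)=(2/\pi)k^2e^{-k^2}$, so that $g$ is a Gaussian times a quadratic polynomial. The solution of Eq. (3) is unique, smooth and global, because the kernel and its derivatives are bounded.

For uniform motion, integrate $\partial_rD$ up to $\tau=T$ using the second form of Eq. (4). Since $\pi\int_0^\infty kG\,dk=1$, we have $g'(uT)/u\to-\delta(u)$ as $T\to\infty$. This recovers the drag of Ref. [4],

$$\int_0^\infty\partial_rD(\tau,v\tau)\,d\tau=-\frac{\Theta(v-1)}{v^2}\qquad(v>-1),\tag{5}$$

where $\Theta$ is the step function and $\Theta(0)=1/2$.

Our main result is the following. Fix $\phi>0$ and $v_0\ge0$, and let $\lambda$ be sufficiently small.

(i) *If $\phi\max(1,v_0^2)<1$, the impurity locks to the sound velocity. There are a time $t_1=O(1/\lambda)$ and a constant $x_\infty$ such that for all $t\ge t_1$, with $\hat t=1+\sqrt\lambda\,(t-t_1)$,*

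$$\big|x(t)-t+a\ln\hat t-x_\infty\big|\le C\,\hat t^{-\sigma/3},\qquad|\dot x-1|\le C\sqrt\lambda\;\hat t^{-\sigma/2}.\tag{6}$$

*The constants $C,\sigma>0$ depend only on $\phi$ and $v_0$, and $a$ is the unique solution of*

$$\boxed{\;\frac Ff=\frac12-\int_0^\infty k^3e^{-k^2}\,\mathcal L(\pi ak)\,dk,\qquad\mathcal L(u)=\coth u-\frac1u.\;}\tag{7}$$

(ii) *If $\phi\max(1,v_0^2)>1$, the impurity runs away: $\dot x\to\infty$.*

The Langevin function $\mathcal L$ increases from $-1$ to $1$. Hence the rhs of Eq. (7) takes every value in $(0,1)$ exactly once.

To derive these statements we set $\epsilon=\sqrt\lambda$ and pass to the coordinate $y=x-t$. From here until the end of the derivation, time is multiplied by $\epsilon$. We write $w=\dot y$, so that the velocity is $v=1+\epsilon w$. The motion starts at a time $t_{\rm in}$, with the origin of time to be chosen below. With $\tau=t-s$ and $\Delta=y(t)-y(s)$, the EOM is

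$$\dot w=\phi+\int_{t_{\rm in}}^t\Lambda'(\tau,\Delta)\,ds,\qquad\Lambda(\tau,\Delta)=\frac{g(\Delta)-g(\Delta+2\tau/\epsilon)}{\tau+\epsilon\Delta}.\tag{8}$$

Primes on kernels denote derivatives with respect to $\Delta$. The symbols $C$ and $\eta$ denote positive constants independent of $\epsilon$ and of time.

Use the integral form of Eq. (4) for $|r|\le\max(1,\tau/2)$ and the quotient form otherwise. After rescaling this gives, for $j\le3$ and $\epsilon\Delta\ge-3\tau/2$,

$$|\Lambda^{(j)}|\le\frac{Ce^{-\eta\Delta^2}}{\tau+\epsilon},\qquad|\partial_\tau\Lambda'|\le\frac C{(\tau+\epsilon)^2}.\tag{9}$$

These bounds apply along any trajectory with $v\ge-1/2$. Without its Gaussian factor, the first one holds for every $\Delta$. Moreover, $R=\Lambda-g(\Delta)/\tau$ obeys

$$|R^{(j)}|\le\frac{C\epsilon}{\tau(\tau+\epsilon)}\qquad\text{for }\epsilon|\Delta|\le\tau/2.\tag{10}$$

We begin with the approach to the barrier. Let $v_0\ne1$, let $A$ be large, and follow the motion as long as $|w|\ge A$ and $v\ge-1/2$. Let $K$ be the largest value of $|\dot w|$ so far. The numbers $\Delta$ and $w(t)\tau$ have the same sign, are at least $A\tau$ in modulus, and differ by at most $K\tau^2$. Comparing Eq. (8) with Eq. (5) by means of Eq. (9), we find

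$$\Big|\dot w-\phi+\frac{\Theta(w)}{v^2}\Big|\le\frac{CK}{A^2}+C\int_{t-t_{\rm in}}^\infty\frac{e^{-\eta w(t)^2\tau^2}}{\tau+\epsilon}\,d\tau.\tag{11}$$

The last term is at most $C$ while $|w|\ge|v_0-1|/(2\epsilon)$, and at most $C/A^2$ for $t\ge t_{\rm in}+1$. For large $A$ and small $\epsilon$ it follows by continuity that $K\le C$, since $w$ then cannot halve during the first unit of time. During that unit $v$ changes by $O(\epsilon)$. Afterwards the local drag law holds with an error $C/A^2$. This justifies the equation of Ref. [4], also for $F=0$, until $|v-1|$ is of order $\sqrt\lambda$.

Now fix $A$ sufficiently large. If $v_0>1$ and $\phi v_0^2>1$, Eq. (11) gives $\dot w\ge\eta$ for all $t\ge t_{\rm in}+1$, which proves (ii) in this case. In the other cases with $v_0\neq1$, $|w|$ decreases at a rate of at least $\eta$ and reaches $A$ after a time $O(1/\epsilon)$. We call this instant $t=1$; it corresponds to $t_1$ above. For $v_0=1$ we put $t_{\rm in}=1$.

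Before $t=1$ the coordinate $y$ is monotonic with $|w|\ge A$. Therefore $\int_{t_{\rm in}}^1e^{-\eta\Delta^2}ds\le C$, wherever the impurity is at time $t$. For $t\ge2$ the whole approach consequently contributes only $O(1/t)$ to the time integrals of $\Lambda'$ and $\Lambda''$.

We also need a crude bound on the acceleration. Let $M$ be the maximum of $|w|$ over the part of the motion in $[0,t]$. For $\tau\le1$ we use

$$|\Lambda'(\tau,\Delta)|\le|\Lambda'(\tau,0)|+C\min(1,M\tau)/\tau .$$

The first term is integrable uniformly in $\epsilon$, by Eqs. (9) and (10) and $g'(0)=0$. For $\tau>1$ we use Eq. (9). Together these give $|\dot w|\le C\ln(2t+M)$. Integration yields $M\le Ct^2$, and hence

$$|\dot w|\le C\ln2t\qquad(t\ge1),\tag{12}$$

as long as $v\ge-1/2$.

By Eq. (5), $\int_0^\infty R'(\tau,0)\,d\tau=-1/2$. As long as $\epsilon|w|\le1/2$, the EOM for $t\ge1$ thus takes the form

$$\dot w=\phi-\frac12+\int_1^t\frac{g'(\Delta)}{t-s}\,ds+E+O(1/t),\tag{13}$$

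where $E=\int_1^t[R'(\tau,\Delta)-R'(\tau,0)]\,ds$. The $O(1/t)$ term contains the approach and the tail of the integral of $R'(\tau,0)$. For $t\le2$ it is bounded because all other terms are. Equation (10) implies

$$|E|\le C\epsilon\ln(2t/\epsilon)\,w^*(t),\qquad w^*(t)=\sup_{1\le s<t}\frac1{t-s}\int_s^t|w|.\tag{14}$$

The memory integral in Eq. (13) contains no small parameter, so it has to be treated nonperturbatively.

Equation (13) settles the remaining case of (ii), namely $v_0\le1$ and $\delta=\phi-1>0$. The kernel $1/(t-s)$ has norm $\pi$ on $L^2(\mathbb R)$. Applied to $e^{-iky}$, this gives

$$\int_1^Tdt\int_1^t\frac{\sin k\Delta}{t-s}\,ds\le\frac\pi2(T-1).$$

The time integral of the memory term is therefore at least $-(T-1)/2$. On any fixed interval $[1,T_2]$, Eqs. (12) and (14) make $E$ negligible for small $\epsilon$, so $w\ge\delta t-C\ln2t$ there. Thus $w\ge\delta t/2$ on $[T_0,T_2]$, with $T_0$ independent of $T_2$.

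Choose $T_2\gg T_0$ and continue as long as $w\ge\delta t/4$. Times $s<1$ contribute $O(1/t)$ to Eq. (8). Times $1\le s\le t/2$ have $\Delta\ge\eta t^2$ and contribute less. For $s>t/2$ we repeat the comparison leading to Eq. (11), with $K=C\ln2t$ and with $\delta t/8$ in place of $A$. The result is $\dot w\ge\delta-C/t\ge\delta/2$. The bound $w\ge\delta t/2$ therefore persists, and (ii) follows.

We turn to (i), and put $z=y+a\ln t$. Suppose that on some interval $[1,T]$

$$\epsilon|w|\le\frac12,\qquad\int_1^Tt^{1/2}E^2\,dt\le1.\tag{15}$$

We first show that there is a $\sigma\in(0,1/20]$ for which

$$|\dot z(t)|\le Ct^{-\sigma/2},\qquad|z(t)-z(s)|\le Cs^{-\sigma/3}\qquad(1\le s\le t\le T),\tag{16}$$

with constants independent of $T$ and $\epsilon$. We then show that Eq. (16) prevents Eq. (15) from ever failing.

The memory term is a convolution in the logarithmic time $\theta=\ln t$. Indeed, with $u=\ln(t/s)$ one has $ds/(t-s)=du/(e^u-1)$ in modulus. Because

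$$\int_0^\infty\frac{\sin\beta u}{e^u-1}\,du=\frac\pi2\mathcal L(\pi\beta),$$

Eq. (7) is exactly the condition that the forces in Eq. (13) balance on the path $y=-a\ln t$, continued back to $t=0$. Continue $z$ as a constant outside $[1,T]$. Extending the integral in Eq. (13) to $0<s<1$ changes it by $O(1/t)$. With $\zeta=z(t)-z(s)$ we obtain

$$\ddot z=\int_0^\infty\frac{g'(\zeta-au)-g'(-au)}{e^u-1}\,du+\tilde E,\qquad\tilde E=E+O(1/t).\tag{17}$$

Multiplication by $t^\sigma\dot z$ and integration give

$$\tfrac12T^\sigma\dot z(T)^2+Q=\tfrac12\dot z(1)^2+\int_1^T\Big(\tfrac\sigma2t^{\sigma-1}\dot z^2+t^\sigma\dot z\tilde E\Big)dt,\tag{18}$$

where $-Q$ is the contribution of the memory term.

The central observation is that $Q$ is positive, however large $z$ may be. We use the method of positive Volterra kernels [12], applied to the phases $U_k=e^{-ikz}$ in logarithmic time. With $\beta=ka$, the Fourier representation of $g$ gives

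$$-\partial_\theta z\,\big[g'(\zeta-au)-g'(-au)\big]=\int_0^\infty dk\,G\,\mathrm{Re}\Big\{\partial_\theta\bar U_k(\theta)\,e^{-i\beta u}\big[U_k(\theta)-U_k(\theta-u)\big]\Big\}.$$

The difference in square brackets on the rhs is an integral of $\partial_\theta U_k$. Let $\hat W_k(\xi)$ be the Fourier transform of $e^{\sigma\theta/2}\partial_\theta U_k$. Plancherel's theorem yields

$$Q=\int_0^\infty dk\,G(k)\int\frac{d\xi}{2\pi}\,|\hat W_k(\xi)|^2\,\mathrm{Re}\,N_\beta\Big(i\xi-\frac\sigma2\Big),\tag{19}$$

$$N_\beta(p)=\frac1p\int_0^\infty\frac{e^{-i\beta u}(1-e^{-pu})}{e^u-1}\,du=\sum_{n=1}^\infty\frac1{(n+i\beta)(n+i\beta+p)}.$$

On the imaginary axis the real part is a difference quotient of the Langevin function:

$$\mathrm{Re}\,N_\beta(i\xi)=\frac\pi2\,\frac{\mathcal L(\pi\beta+\pi\xi)-\mathcal L(\pi\beta)}{\xi}\ge\frac{\eta}{(1+\beta^2)(1+|\xi|)}.\tag{20}$$

The inequality follows from $\mathcal L'(u)\ge\eta/(1+u^2)$.

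For $-1/2\le\mathrm{Re}\,p\le0$ and $\mathrm{Im}\,p=\xi$, the series gives

$$|\partial_pN_\beta|\le C\sum_n\frac1{n\,[n^2+(\beta+\xi)^2]}\le\frac{C(1+|\beta|)}{1+|\xi|}.$$

The shift by $\sigma/2$ thus lowers the bound (20) by at most $C\sigma(1+|\beta|)/(1+|\xi|)$.

For $p=i\xi-\sigma/2$, the integral $\int_0^1|1-e^{-pu}|^2|pu|^{-2}du$ lies between two constant multiples of $1/(1+|\xi|)$. By Plancherel's theorem again, $\int|\hat W_k|^2d\xi/(1+|\xi|)$ is therefore comparable to

$$\int d\theta\,e^{\sigma\theta}\int_0^1\frac{du}{u^2}\,|e^{ik\zeta}-1|^2 .$$

Write $[\zeta]=\min(|\zeta|,1)$. Then

$$\int_0^\infty\frac{G\,|e^{ik\zeta}-1|^2}{1+\beta^2}\,dk\ge\eta[\zeta]^2,\qquad\int_0^\infty G\,(1+|\beta|)\,|e^{ik\zeta}-1|^2dk\le C[\zeta]^2 .$$

Returning to the variables $t$ and $s$, we conclude that for all sufficiently small $\sigma\ge0$

$$Q\ge\eta\mathcal H,\qquad\mathcal H=\int_1^Tt^\sigma h(t)\,dt,\qquad h(t)=\int_{t/2}^t\frac{[\zeta]^2}{(t-s)^2}\,ds,\tag{21}$$

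with $\eta$ independent of $\sigma$.

We apply Eq. (18) twice, noting that $T$ may be replaced by any earlier time. For $\sigma=0$, positivity of $Q$ and Eq. (15) give $|\dot z(t)|\le C+C\int_1^t|\tilde E|\le Ct^{1/4}$. For $t\ge2$ and $\tau\le t^{-1/3}$ this implies $|\zeta|\le C[\zeta]$. In the same range $|\dot z(t)-\zeta/\tau|\le C\tau\ln2t$ by Eq. (12). Averaging over $\tau$ we find

$$\dot z^2\le Ct^{1/3}h(t)+Ct^{-2/3}\ln^22t.\tag{22}$$

Hence $\int_1^Tt^{2\sigma-1/2}\dot z^2dt\le C(\mathcal H+1)$, uniformly in $\sigma\le1/20$. By the Cauchy–Schwarz inequality, the rhs of Eq. (18) is at most

$$C+C\sigma(\mathcal H+1)+C(\mathcal H+1)^{1/2}.$$

We now fix $\sigma>0$ so small that Eq. (21) absorbs the term $C\sigma\mathcal H$. This gives $\mathcal H\le C$ and the first bound in Eq. (16).

For the second bound, let $t/2\le s<t$. Join $s$ to $t$ by $O(\ln2t)$ adjacent intervals, whose lengths start at order one or less, double up to the midpoint, and then halve again. By $\mathcal H\le C$, the mean of $[z(t')-z(s')]$ with $s'$ and $t'$ in neighbouring intervals is at most $Ct^{-\sigma/2}$. The two end intervals are controlled by the bound on $\dot z$. Since $[\,\cdot\,]$ obeys the triangle inequality, $[\zeta]\le Ct^{-\sigma/2}\ln2t$.

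For large $t$ this is less than one, so that $[\zeta]=|\zeta|$. For bounded $t$ we use the bound on $\dot z$ directly. Thus $|\zeta|\le Ct^{-\sigma/3}$, and summation over dyadic intervals completes the proof of Eq. (16).

It remains to control $E$. The impurity sits in a self-induced well whose depth grows as $\ln t$. Eventually it oscillates faster than the cutoff frequency, where the damping is very weak. We show that the damping still suffices, in the sense that

$$\int_1^Tt^{3/5}w^2\,dt\le C\epsilon^{-1/5}.\tag{23}$$

The range $t\le\epsilon^{-1/10}$ satisfies this bound because $|w|\le C$. Take therefore $\epsilon^{-1/10}\le t_0\le T$ and set $\ell=t_0^{9/10}$. Then $t_0$ is large and $\ln(1/\epsilon)\le10\ln t_0$.

Since $\Lambda(0,\Delta)=0$, differentiation of Eq. (8) gives

$$\ddot w+\Omega^2w=\int_{t_{\rm in}}^t\partial_\tau\Lambda'\,ds,\qquad\Omega^2(t)=-\int_{t_{\rm in}}^t\Lambda''\,ds .$$

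Split the first integrand with the factors $1-e^{-\tau/\ell}$ and $e^{-\tau/\ell}$. Estimate the former part by Eq. (9). Integrate the latter by parts, using $d\Lambda'/d\tau=\partial_\tau\Lambda'+\Lambda''w(s)$ along the trajectory. For $t_0/2\le t\le t_0$ the result is

$$\ddot w+\Omega^2w+\int_{t_{\rm in}}^te^{-\tau/\ell}\Lambda''(\tau,\Delta)\,w(s)\,ds=O(\ell^{-1}\ln t_0).\tag{24}$$

Put $\kappa(\tau)=-\Lambda''(\tau,0)$ and $\gamma=-g''(0)>0$. By Eqs. (9) and (10), $|\kappa|\le C/\epsilon$ and $\kappa=\gamma/\tau+O(\epsilon/\tau^2)$. Equations (9) and (16) show that $\Omega^2=\Omega_0^2+O(t^{-\sigma/3}\ln t)$, where

$$\Omega_0^2(t)=-\int_0^{t-1}\Lambda''\big(\tau,a\ln(1-\tau/t)\big)\,d\tau .$$

The bound on $\Lambda'''$ gives $|d\Omega_0^2/dt|\le Ct^{-1}\ln t$. The bounds on $\Lambda''$ and $\Lambda'''$ also give $\Omega_0^2=\int_0^{t-1}\kappa\,d\tau+O(1)=\gamma\ln(t/\epsilon)+O(1)$.

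Let $\tilde w$ be $w$ times a smooth function rising from zero to one on $[t_0/2,t_0/2+1]$. Define

$$\rho=\Big(\partial_t+\frac1\ell\Big)^2\tilde w+\Omega_0^2(t_0)\,\tilde w-\int_0^\infty\kappa(\tau)e^{-\tau/\ell}\,\tilde w(t-\tau)\,d\tau,\tag{25}$$

and use the norm $\|\rho\|^2=\int_{-\infty}^{t_0}e^{(t-t_0)/\ell}\rho^2dt$.

Times with $t_0-t>t_0^{19/20}$ and delays $\tau>t_0/4$ contribute less than any inverse power of $t_0$. Indeed, the exponential factors are that small there, and all other factors are polynomially bounded in $t_0$. In the remaining range we compare Eq. (25) with Eq. (24). The extra terms $2\dot w/\ell+w/\ell^2$ are $O(\ell^{-1}\ln t_0)$. Furthermore,

$$|\Omega^2(t)-\Omega_0^2(t_0)|\le Ct_0^{-\sigma/4},\qquad|\Lambda''(\tau,\Delta)+\kappa(\tau)|\le C\,\frac{t_0^{-\sigma/3}+\tau/t_0}{\tau+\epsilon}.$$

The last bound, multiplied by $e^{-\tau/2\ell}$, has integral at most $Ct_0^{-\sigma/4}$. Young's inequality for convolutions then gives

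$$\|\rho\|\le Ct_0^{-\sigma/4}\|\tilde w\|+C\ell^{-1/2}\ln t_0.\tag{26}$$

For the function $e^{t/\ell}\tilde w$, Eq. (25) is a causal equation with constant coefficients. Its Laplace symbol is

$$S(p)=p^2+\Omega_0^2(t_0)-\int_0^\infty\kappa(\tau)e^{-p\tau}d\tau,\tag{27}$$

and our norm corresponds to the line $\mathrm{Re}\,p=1/(2\ell)$. Equation (4) can be written as $D=\int_0^\infty dk\,G\int_{-k}^kdq\,\sin(k\tau-qr)$. From this,

$$\kappa(\tau)=\int_0^\infty\Gamma(\epsilon\nu)\sin\nu\tau\,d\nu,\qquad\Gamma(\nu)=\int_{\nu/2}^\infty(k-\nu)^2G(k)\,dk\ge\eta e^{-\nu^2}.$$

The lower bound comes from the range $\nu/2\le k\le\nu/2+1$. Consequently

$$\mathrm{Im}\,S=\mathrm{Im}(p^2)\Big[1+\int_0^\infty\frac{\nu\,\Gamma(\epsilon\nu)}{|p^2+\nu^2|^2}\,d\nu\Big],\tag{28}$$

and $S$ has no nonreal zeros in the right half-plane.

For $\mathrm{Re}\,p\ge1/(2\ell)$, the integral in Eq. (27) is at most $\gamma\ln(\ell/\epsilon)+C$ in modulus. This is smaller than $\Omega_0^2(t_0)$ by $(\gamma/10)\ln t_0-C$. Hence $S$ has no real zeros in this half-plane either, and $|S|\ge1$ for $|p|\le1$. Also $|S|\ge|p|^2/2$ for $|p|^2\ge C\ln t_0$.

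At the remaining points of the line $\mathrm{Re}\,p=1/(2\ell)$, restrict the integral in Eq. (28) to $\big|\nu-|\mathrm{Im}\,p|\big|\le1/(2\ell)$. There $|p^2+\nu^2|\le C|\mathrm{Im}\,p|/\ell$, and we obtain $|S|\ge\eta\,t_0^{-C\epsilon^2}$. By the maximum principle, $|1/S|\le Ct_0^{C\epsilon^2}$ throughout the half-plane.

Extend $\rho$ by zero for $t>t_0$, which does not affect the solution at earlier times. The Paley–Wiener theorem gives $\|\tilde w\|\le Ct_0^{C\epsilon^2}\|\rho\|$. For small $\epsilon$ the first term of Eq. (26) can be absorbed, so that

$$\frac1\ell\int_{t_0-\ell}^{t_0}w^2dt\le Ct_0^{C\epsilon^2}\ell^{-2}\ln^2t_0\le Ct_0^{-17/10}.$$

Covering $[\epsilon^{-1/10},T]$ by such intervals proves Eq. (23).

Finally, the Hardy–Littlewood maximal operator is bounded on $L^2(|t|^s dt)$ for $|s|<1$ [13]. Equations (14) and (23) therefore imply

$$\int_1^Tt^{1/2}E^2dt\le C\epsilon^2\ln^2(1/\epsilon)\int_1^Tt^{3/5}(w^*)^2dt\le C\epsilon^{9/5}\ln^2(1/\epsilon).$$

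In addition, $\epsilon|w|\le C\epsilon$ by Eq. (16). For small $\epsilon$, both conditions (15) are thus satisfied with a margin that does not depend on $T$. They hold for $T$ close to $1$, so by continuity they hold for all $T$. Equation (16) now shows that $z$ converges and yields Eq. (6). This completes the proof of (i).

The relation (7) itself is not restricted to small $\lambda$. At arbitrary coupling and for $0<\phi<1$, consider any solution with $\int^\infty t^{3/5}(v-1)^2dt<\infty$. Its acceleration grows at most logarithmically, so $v\to1$. Place $t=1$ at a time after which $\epsilon|w|\le1/2$. The finite past contributes $O(1/t)$ to Eq. (13), and $\int t^{1/2}E^2dt$ is finite by Eq. (14) and the maximal inequality. The derivation of Eq. (16) applies, with constants depending on the solution, and gives the same logarithmic law with the same $a$.

In conventional units the locked trajectory is $x=ct-(a/k_c)\ln t+\mathrm{const}+o(1)$. On average $c-v$ therefore decays as $a/(k_ct)$. For $a\neq0$ the memory time $1/(k_c|v-c|)$ stays proportional to $t$, which explains why the assumption of uniform past motion never becomes accurate.

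For $F<f/2$ the impurity falls behind a sound front by a logarithmically growing distance. For $F>f/2$ it advances on the front, and at $F=f/2$ the distance tends to a constant. Equation (7) gives $a(1-\phi)=-a(\phi)$ and

$$a\simeq\frac{f}{4\sqrt\pi\,F}\quad(F\ll f),\qquad a\simeq\frac8{\pi^{3/2}}\Big(\frac12-\frac Ff\Big)\quad(F\approx f/2).$$

An experiment could apply the force with a magnetic field gradient. Reference [4] estimates $f\sim10^{-25}\,$N for ${}^{85}$Rb in a ${}^{23}$Na condensate. The signature of locking is a terminal velocity equal to $c$ over the whole range $0<F<f$, and the logarithmic lag then measures $F/f$.

Our proof concerns the model (1), with linear dispersion and without noise. In a real condensate with healing length $\xi_h$, the curvature of the Bogoliubov spectrum rounds the step of the drag over a range $|v-c|/c\sim(k_c\xi_h)^2$. We therefore expect the logarithmic law in the window $\lambda^{-1/2}\ll ck_c(t-t_1)\ll(k_c\xi_h)^{-2}$; this is an estimate, not a proven statement. We have also not treated the borderline $\phi\max(1,v_0^2)=1$, the motion at $F=0$ once $|v-c|\sim c\sqrt\lambda$, or the question of which initial conditions lock at strong coupling.

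To conclude, we have determined the long-time motion of a heavy semiclassical polaron under a constant force, keeping its full memory. The $1/v^2$ drag law holds outside a layer of width $c\sqrt\lambda$ around the sound velocity, and $f$ is the sharp threshold for breaking the barrier from below. Under any weaker positive force, an initially subsonic impurity is captured by the sound it emits. The discontinuity of the drag is then replaced by the smooth relation (7) between the force and a logarithmic lag.

---

[1] J. Tempere, W. Casteels, M. K. Oberthaler, S. Knoop, E. Timmermans, and J. T. Devreese, Phys. Rev. B **80**, 184504 (2009).

[2] M.-G. Hu *et al.*, Phys. Rev. Lett. **117**, 055301 (2016); N. B. Jørgensen *et al.*, Phys. Rev. Lett. **117**, 055302 (2016).

[3] S. Kim, Y. Kim, S. Jang, and J. W. Park, arXiv:2610.07944.

[4] D. Dasenbrook and A. Komnik, arXiv:1210.1466.

[5] J. Fröhlich and Z. Gang, arXiv:1302.0429; arXiv:1311.6377.

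[6] T. Léger, arXiv:1902.03012.

[7] A. Komech, E. Kopylova, and H. Spohn, arXiv:1611.03272.

[8] L. Bruneau and S. De Bièvre, Commun. Math. Phys. **229**, 511 (2002).

[9] E. G. Wilson, J. Phys. C **16**, 6739 (1983); for simulations see arXiv:cond-mat/9603089.

[10] F. Namouni, arXiv:0909.0592.

[11] Y.-P. Pellegrini, arXiv:1307.5244.

[12] R. C. MacCamy and J. S. W. Wong, Trans. Amer. Math. Soc. **164**, 1 (1972); J. A. Nohel and D. F. Shea, Adv. Math. **22**, 278 (1976).

[13] B. Muckenhoupt, Trans. Amer. Math. Soc. **165**, 207 (1972).
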